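\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\CA}{\mathbf{\Pi}^1_1}
\newcommand{\Dtwo}{\mathbf{\Delta}^1_2}
\newcommand{\Det}{\mathbf{Det}}
\newcommand{\WDet}{\mathbf{W}\mbox{-}\mathbf{Det}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cp}{\mathrm{cap}}

\title{\bf Wadge Determinacy beyond the Analytic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that Wadge determinacy is equivalent to Gale-Stewart determinacy for the
difference hierarchy of co-analytic sets, and also for the class $\Dtwo$. In the first case
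both statements say that, for every countable $\gamma$, each real lies in an inner model with
$\gamma$ measurable cardinals. In the second case they say that each real lies in an inner
model with a countable Woodin cardinal. This extends Harrington's theorem on analytic sets and
strengthens Hjorth's theorem on $\mathbf{\Pi}^1_2$ sets. As an application, the existence of
all sharps does not imply the determinacy of Wadge games between computable preimages of one
fixed regular language of infinite trees.
\end{abstract}

\section{Introduction}

In the Wadge game $W(L,L')$, Player 1 writes an infinite word $x$, Player 2 writes an infinite
word $y$, and Player 2 wins when $x\in L\leftrightarrow y\in L'$ \cite{Wadge}. This is a
Gale-Stewart game of a very special form, since the two words interact only through two truth
values. A basic problem is whether the determinacy of these special games is as strong as the
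determinacy of all games of the same complexity.

For Borel sets it is not. Louveau and Saint-Raymond proved Borel Wadge determinacy in
second-order arithmetic, where Borel determinacy is unprovable \cite{LSR}. For analytic sets it
is: by Harrington's theorem both statements are equivalent to the existence of a sharp for
every real \cite{Harrington}. A theorem of Martin extends this to the levels below $\om^2$ of
the difference hierarchy of co-analytic sets, whose determinacy still follows from sharps; see
\cite{Martin,LeSueur}. Much higher up, Hjorth showed, using work of Steel, that Wadge
determinacy for $\mathbf{\Pi}^1_2$ sets implies $\mathbf{\Pi}^1_2$ determinacy \cite{Hjorth}.
Between these two levels the strength of Gale-Stewart determinacy climbs from sharps to a Woodin
cardinal. To our knowledge, no lower bound beyond sharps was known there for Wadge determinacy.

This region matters in automata theory. Finkel proved that Wadge determinacy for $1$-counter
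B\"uchi automata is equivalent to the existence of $0^\sharp$, by comparing it with effective
analytic Wadge determinacy \cite{Finkel}. He then asked whether large cardinals are needed for
Wadge games between Muller tree automata. Regular tree languages are $\Dtwo$, and for each $n$
one of them is complete for the level $\om^n$ of the difference hierarchy \cite{FS}. So the
question falls where the general theory was missing.

We first show that the two forms of determinacy are equivalent for the whole difference
hierarchy. The same holds for its levels below $\om^\delta$, for every limit ordinal $\delta$
(Theorem \ref{diff}). The case $\delta=\om$ gives the exact strength of Wadge determinacy for
the sets that reduce to the tree languages of \cite{FS} (Corollary \ref{trees}).

We then show that $\Dtwo$ Wadge determinacy is equivalent to $\Dtwo$ determinacy (Theorem
\ref{delta}). Thus the hypothesis of Hjorth's theorem can be lowered from $\mathbf{\Pi}^1_2$ to
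$\Dtwo$.

We do not settle Finkel's question for the regular tree languages themselves. Our results show
that a positive answer cannot be obtained from their topological complexity alone, even if every
real has a sharp.

As in Hjorth's work, we use the $\Sigma^1_3$-correctness of the core model to place a Wadge
reduction inside a mouse. The difficulty is that iterability of mice is a $\Pi^1_2$ property,
which our sets are too simple to express. We get around it by making each player certify a
little more iterability at every change of mind. One player can then force the other to certify
enough for their two mice to be compared. Counting changes of mind upwards and downwards is a
familiar way to analyse differences of co-analytic sets \cite{Fournier,Kihara}. Bounding the
length of a comparison of small mice, as we do in Section 4, is modelled on the converses to
Gale-Stewart determinacy in \cite{Martin,Steel82,Welch}.

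Section 2 collects the known results that we use. Section 3 constructs a pair of sets that are
hard to compare. This construction is applied to the difference hierarchy in Section 4 and to
$\Dtwo$ in Section 5. Section 6 lists what remains open.

\section{Review of known notions}

We work in ZFC. Reals are elements of $2^\om$, and $A^-$ is the complement of $A$. For a class
$\mathcal C$ of sets, $\Det(\mathcal C)$ says that the Gale-Stewart game $G(A)$ is determined
for all $A\in\mathcal C$. The statement $\WDet(\mathcal C)$ says that $W(A,B)$ is determined for
all $A,B\in\mathcal C$. In a Wadge game Player 2 may skip, but loses if his word is finite.

We write $A\le_W B$ if $A=f^{-1}(B)$ for some continuous $f$. Two sets $A,B$ are
\emph{comparable} if $A\le_W B$ or $B\le_W A^-$. If $W(A,B)$ is determined, then $A$ and $B$
are comparable. This is the only consequence of Wadge determinacy that we use.

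\begin{definition}
Let $(B_\xi)_{\xi<\gamma}$ be a decreasing sequence of co-analytic sets, with $\gamma$
countable, and put $B_\gamma=\emptyset$. The \emph{depth} of $x$ is the least $\xi$ such that
$x\notin B_\xi$. The class $\gamma$-$\CA$ consists of the sets $\{x:$ the depth of $x$ is
odd$\}$ obtained in this way. For a limit ordinal $\delta\le\om_1$, let $\D_\delta$ be the union
of the classes $\gamma$-$\CA$ for $\gamma<\om^\delta$.
\end{definition}

Thus $\D_{\om_1}$ is the whole difference hierarchy. It is contained in $\Dtwo$. A model
\emph{has $\gamma$ measurable cardinals} if it has an increasing $\gamma$-sequence of them.

\begin{theorem}[Harrington \cite{Harrington}]\label{har}
If any two analytic sets are comparable, then every real has a sharp.
\end{theorem}

\begin{theorem}[Martin \cite{Martin}]\label{mar}
If $\gamma$ is countable and there are $\gamma$ measurable cardinals, then every
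$\gamma$-$\CA$ game is determined.
\end{theorem}

This is a weak form of Martin's result. Since \cite{Martin} is a manuscript, we recall the proof.

\begin{proof}
Let $\kappa_\xi$, $\xi<\gamma$, be increasing measurable cardinals with normal measures. Choose
linear orders $<^\xi_x$ of $\om$, depending continuously on $x$, such that $x\in B_\xi$ iff
$<^\xi_x$ is a well-order. In the auxiliary game the players also name, one at a time, ordinals
$h_\xi(k)<\kappa_\xi$. Player 1 is in charge of the even $\xi$ and Player 2 of the odd $\xi$.
The first player who fails to keep some $h_\xi$ order preserving for $<^\xi_x$ loses. If nobody
fails, Player 1 wins iff $\gamma$ is odd. This game is open or closed, so some player $P$ has a
winning strategy.

By Rowbottom's theorem and completeness, there are sets $H_\xi$ of measure one with the
following properties, as long as the opponent takes each $h_\xi(k)$ in $H_\xi$. The letters
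prescribed by the strategy depend only on the previous letters. The ordinals prescribed for $\xi$
depend only on the letters and on the opponent's ordinals for indices below $\xi$. The first
property gives $P$ a strategy in the original game. Let $x$ be a play by it, of depth $d$. For each
index $\xi<d$ of the opponent, fix an embedding of $<^\xi_x$ into $H_\xi$. If $d=\gamma$, we get
an auxiliary play in which nobody fails, so $P$ wins $x$. If $d<\gamma$ were an index of $P$, the
second property would give an embedding of the ill-founded order $<^d_x$ into $\kappa_d$. So $d$
is an index of the opponent, and again $P$ wins $x$.
\end{proof}

\begin{theorem}[Woodin, see \cite{KW}]\label{woo}
Suppose that for every real $a$, some countable ordinal is a Woodin cardinal in an inner model
of ZFC containing $a$. Then $\Det(\Dtwo)$ holds.
\end{theorem}

We use admissible sets, $\Sigma^1_1$-boundedness and the Spector-Gandy theorem as in
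\cite{Sacks}, and premice as in \cite{Outline}. Premice are always built over a real $a$, and
$K(a)$ is the core model over $a$. We need two correctness theorems, relativized to $a$.

\begin{theorem}\label{cor}
Let $Q$ be a non-empty $\Pi^1_2(a)$ set of reals. Under either of the following hypotheses,
$K(a)$ exists, is iterable, and contains an element of $Q$.
\begin{enumerate}
\item[(1)] {\rm (Steel and Welch \cite{SW})} Every real has a sharp, and no inner model
containing $a$ has a strong cardinal.
\item[(2)] {\rm (Steel \cite[Theorem 7.9]{CMIP}; see also \cite{Schindler})} There are
measurable cardinals $\mu<\Omega$, and the model $K^c(a)$ built in $V_\Omega$ has no Woodin
cardinal.
\end{enumerate}
\end{theorem}

An \emph{$\om$-premouse} is a countable $\om$-sound premouse with projectum $\om$. If the
comparison of two $\om$-premice terminates, then one of them is an initial segment of the other
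\cite[Section 3]{Outline}.

A \emph{code} for a countable premouse $N$ is a real $n=n_0\oplus n_1$, where $n_0$ describes a
copy of $N$ with universe $\om$ and $n_1$ is arbitrary. For every real $n$, let $E_n$ be the
binary relation on $\om$ which is the membership relation when $n$ is a code. If $E_n$ is
well-founded, let $|n|$ be the largest $\beta$ such that $\om\cdot\beta$ is at most the rank of
$E_n$. So if $n$ is a code for $N$, then $N$ has height $\om\cdot|n|$.

From now on $\le_T$, Turing jumps, recursive ordinals, admissibility, formulas and the
hierarchies $L_t[x]$ are all relative to a fixed real $a$.

\begin{lemma}\label{code}
Let $M$ be an $\om$-premouse and $z\in M$ a real. Then $M$ has a code $m\ge_T z$ such that no
$n\le_T m$ is a code for a premouse having $M$ as a proper initial segment.
\end{lemma}

\begin{proof}
Since $M$ is sound and projects to $\om$, some bijection from $\om$ onto $M$ is definable over
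$M$ from parameters. Let $m_0$ be the resulting copy of $M$, and let $m=m_0\oplus z$. Suppose that
$M$ is a proper initial segment of $N$. Then $m\in N$, and hence $m''\in N$. If $n$ is a code for
$N$, every real of $N$ is recursive in $n'$. So $n\le_T m$ would give $m''\le_T m'$.
\end{proof}

We call such an $m$ a \emph{tight} code. Every real $z$ of $K(a)$ belongs to a level of $K(a)$
which is an $\om$-premouse, and the next level is again an $\om$-premouse. Hence:

\begin{remark}\label{parity}
For every real $z\in K(a)$ and each $i\in\{0,1\}$, some level of $K(a)$ is an $\om$-premouse
with a tight code $m\ge_T z$ such that $|m|\equiv i \pmod 2$.
\end{remark}

\section{Two sets that are hard to compare}

This section uses no inner model theory.

\begin{definition}
A \emph{test} is a triple $(\sigma,\rho,\alpha)$, where $\sigma(n)$ and $\rho(n,s)$ are
$\Sigma_1$ formulas and $\alpha$ is a recursive limit ordinal, with the following properties.
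\begin{enumerate}
\item[(T1)] For every real $n$ there is $t>\om$ with $L_t[n]\models\sigma(n)$. Let $\tau(n)$ be
the least such $t$, and let $\theta(n)$ be the least $n$-admissible ordinal above $\tau(n)$. If
$n\le_T m$, then $\theta(n)\le\theta(m)$.
\item[(T2)] If $L_t[n]\models\rho(n,s)$ for some $t$ and $s$, then $E_n$ is well-founded.
\end{enumerate}
A limit ordinal $\lambda$ is \emph{good for $n$} if $L_\lambda[n]\models\rho(n,s)$ for cofinally
many $s<\lambda$. A real $m$ is \emph{dominant} if it satisfies the following two conditions.
\begin{enumerate}
\item[(D1)] $L_{\theta(m)}[m]\models\rho(m,s)$ for all $s<\theta(m)$.
\item[(D2)] Suppose that $n\le_T m$. Suppose that there is an increasing continuous sequence of
ordinals between $\tau(m)$ and $\theta(m)$, indexed by the limit ordinals $\le\alpha$, all of them
good for both $m$ and $n$. Then $|n|\le|m|$.
\end{enumerate}
\end{definition}

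In the applications, $\rho(n,s)$ says that the premouse coded by $n$ looks iterable up to $s$.

Fix a test. For $i\in\{0,1\}$ and $E_n$ well-founded, put
\[
\cp_i(n)=\begin{cases}2\cdot|n|+1&\text{if } |n|\equiv i \pmod 2,\\
2\cdot|n|&\text{otherwise,}\end{cases}
\]
where $2\cdot|n|$ is an ordinal product. The point of this definition is that
\begin{equation}\label{cap}
|n|\le|m|\ \text{ and }\ |m|\equiv i \!\!\pmod 2\quad\Longrightarrow\quad
\cp_{1-i}(n)<\cp_i(m).
\end{equation}

Let $(\varphi_e)_{e<\om}$ list the $\Sigma_1$ formulas in four variables. We view the real
$x=0^e1n$ as a program $e$ together with an input $n$.

\begin{definition}
The \emph{$i$-run} of $x=0^e1n$ is a transfinite sequence of \emph{moves}. Move $\eta$ has a
\emph{time} $t_\eta$, and move $\alpha+k$, for $k<\om$, also has a \emph{label} $r_k$. Suppose
that all moves $\xi<\eta$ have been made, and put
\[
s_\eta=\sup\bigl(\{\tau(n)\}\cup\{t_\xi:\xi<\eta\}\bigr).
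\]
Then $t_\eta$ is the least $t$ with $s_\eta<t<\theta(n)$ such that, for some ordinal $r$,
\[
L_t[n]\models\rho(n,s_\eta)\wedge\varphi_e(x,\eta,s_\eta,r).
\]
If $\eta=\alpha+k$, we also require that $r<r_{k-1}$, where $r_{-1}=\cp_i(n)$, and we let $r_k$ be
the least such $r$ for $t=t_\eta$. If there is no such $t$, the run stops and its \emph{length} is
$d_i(x)=\eta$. The run of $0^\om$ has length $0$. Finally,
\[
A_i=\{x: d_i(x)\text{ is odd}\}.
\]
\end{definition}

By (T2), $\cp_i(n)$ is defined as soon as one move has been made. Labels decrease, so
$d_i(x)<\alpha+\om$. The run is defined by a $\Sigma_1$ recursion over the admissible set
$L_{\theta(n)}[n]$, uniformly in $x$. Since $\alpha+\om<\theta(n)$, admissibility shows that the
times of a run are bounded below $\theta(n)$.

\begin{lemma}\label{complexity}
The sets $A_0$ and $A_1$ are $\Delta^1_2(a)$. The codes of the continuous functions that witness
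their comparability form a $\Pi^1_2(a)$ set. If $\sigma$ is a tautology, then $A_0$ and $A_1$ are
$(\alpha+\om)$-$\CA$.
\end{lemma}

\begin{proof}
We have $0^e1n\in A_i$ iff there is a well-founded copy of $L_{\theta(n)}[n]$ in which the run
has odd length. This is a $\Sigma^1_2(a)$ condition, and the complement is defined in the same
way. To say that $f$ is a reduction is to say that no $x$ satisfies either of two conjunctions of
such conditions, which is $\Pi^1_2(a)$.

If $\sigma$ is a tautology, then $\theta(n)=\om_1^n$. For each $\eta<\alpha+\om$, the statement
$d_i(x)>\eta$ is uniformly $\Sigma_1$ over $L_{\om_1^n}[n]$. By the Spector-Gandy theorem the sets
$B_\eta=\{x:d_i(x)>\eta\}$ are $\Pi^1_1(a)$, uniformly in $\eta$. The corresponding depth is
$d_i$.
\end{proof}

\begin{proposition}\label{key}
Let $m$ be dominant, with $|m|\equiv i\pmod 2$. Then no continuous function with a code recursive
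in $m$ reduces $A_i$ to $A_{1-i}$ or to $A_{1-i}^-$.
\end{proposition}

\begin{proof}
Otherwise there are such a function $f$ and an $\varepsilon\in\{0,1\}$ with
\begin{equation}\label{red}
d_i(x)\equiv d_{1-i}(f(x))+\varepsilon\pmod 2\qquad\text{for all }x.
\end{equation}
We write a program that moves whenever the current lengths of the two runs satisfy (\ref{red}).

Let $x$ be any real of the form $0^e1m$, and let $y=f(x)$. For an ordinal $u$, let $d(u)$ be the
number of moves made at times below $u$ in the $(1-i)$-run of $y$. If $d(u)\ge\alpha$, then $y$
has the form $0^{e'}1n$. In that case let $c(u)$ be the last label chosen before time $u$, or
$\cp_{1-i}(n)$ if there is none. The real $y$ is computed from $x$ by a fixed algorithm. So $d(u)$
and $c(u)$, for $u<\theta(m)$, are $\Sigma_1$ functions of $x$ and $u$ over $L_{\theta(m)}[m]$. We
take definitions which exhibit the whole computation, so that they are correct in every $L_t[m]$.

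Now choose $e$ such that $\varphi_e(x,\eta,s,r)$ says:
\begin{quote}
$(*)$\quad there is $u>s$ such that $\eta\equiv d(u)+\varepsilon\pmod 2$, and either
$\eta<\alpha$ and $r=0$, or $\eta\ge\alpha$, $d(u)\ge\alpha$ and $r=c(u)$.
\end{quote}
This formula does not mention $e$. Fix $x=0^e1m$ for this $e$. Let $\ell=d_i(x)$, and let
$s_\eta,t_\eta,r_k$ refer to the $i$-run of $x$. For $\eta<\ell$, let $u_\eta$ be a witness to
$(*)$ for move $\eta$ and its label, with $s_\eta<u_\eta<t_\eta$.

Since $y\le_T m$, (T1) shows that the times in the run of $y$ are bounded below $\theta(m)$.
Choose $u_\ell<\theta(m)$ above these times and above $s_\ell$. Then $d(u_\ell)=d_{1-i}(y)$. By
(\ref{red}), the congruence $\eta\equiv d(u_\eta)+\varepsilon$ therefore holds for $\eta=\ell$, as
well as for $\eta<\ell$. Hence $d(u_\eta)$ and $d(u_{\eta+1})$ have different parities for every
$\eta<\ell$. It follows that
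\begin{equation}\label{follow}
y\text{ makes a move in }[u_\eta,u_{\eta+1})\text{ for all }\eta<\ell,
\qquad d(u_\eta)\ge\eta\text{ for all }\eta\le\ell .
\end{equation}

\emph{Step 1: $\ell\ge\alpha$.} If $\ell<\alpha$, then $u_\ell$ witnesses $(*)$ for
$(\ell,s_\ell,0)$. By (D1), $\rho(m,s_\ell)$ also holds in $L_{\theta(m)}[m]$. Both formulas are
$\Sigma_1$, so both hold in some $L_t[m]$ with $s_\ell<t<\theta(m)$. Then the run of $x$ does not
stop at $\ell$, which is absurd. In particular, by (\ref{follow}), $y$ has the form $0^{e'}1n$,
with $n\le_T m$.

\emph{Step 2: $\cp_{1-i}(n)<\cp_i(m)$.} Let $\eta\le\alpha$ be a limit ordinal and let
$\lambda=s_\eta$. Then $\lambda$ is the supremum of the $s_\xi$, of the $u_\xi$ and of the $t_\xi$,
for $\xi<\eta$. Since $L_{t_\xi}[m]\models\rho(m,s_\xi)$, the ordinal $\lambda$ is good for $m$. By
(\ref{follow}), the times of the moves of $y$ are cofinal in $\lambda$. If $t<t'<\lambda$ are two
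consecutive such times, then $L_{t'}[n]\models\rho(n,t)$ by the definition of a run. So $\lambda$
is good for $n$ too. These ordinals $\lambda$ form a sequence as in (D2). Hence $|n|\le|m|$, and
(\ref{cap}) applies.

\emph{Step 3.} Write $\ell=\alpha+k$. By (\ref{follow}), $c(u_{\alpha+j})$ is defined for all
$j\le k$, and $y$ makes a labelled move between any two of the times $u_{\alpha+j}$. So
\[
\cp_i(m)>\cp_{1-i}(n)\ge c(u_\alpha)>c(u_{\alpha+1})>\dots>c(u_{\alpha+k}).
\]
The labels of $x$ are $r_j=c(u_{\alpha+j})$ for $0\le j<k$, and $r_{-1}=\cp_i(m)$. Thus
$c(u_\ell)<r_{k-1}$. The ordinal $u_\ell$ witnesses $(*)$ for $(\ell,s_\ell,c(u_\ell))$. As in
Step 1, the run of $x$ does not stop at $\ell$. This is a contradiction.
\end{proof}

\begin{corollary}\label{use}
If a real $z$ codes a witness to the comparability of $A_0$ and $A_1$, then the ordinals $|m|$,
for dominant $m\ge_T z$, all have the same parity.
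\end{corollary}

\section{Wadge games in the difference hierarchy}

Fix an ordinal $\gamma\ge1$ which is recursive in $a$. We say that $\kappa$ is \emph{measurable}
in a premouse if it is the critical point of a total extender on its sequence, the top extender
included. A premouse is \emph{$\gamma$-small} if none of its proper initial segments has
$\gamma+1$ measurables.

All critical points lie above $\gamma$, so iterates of $\gamma$-small premice are $\gamma$-small.
In such a premouse no critical point is a limit of measurables. Hence every extender on the
sequence is a normal measure of order zero, and no extender overlaps a measurable. Normal
iterations are therefore linear, and each critical point lies above the indices used before it.
A \emph{drop} means a drop in model or in degree.

Let $R(n,s,\beta)$ be the following statement:
\begin{quote}
$n$ is a code for a $\gamma$-small $\om$-premouse $N$, every putative normal iteration of $N$ of
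length at most $s+1$ has finitely many drops, and all its models are well-founded of height at
most $\beta$.
\end{quote}
This is a $\Pi^1_1(a)$ property of $n$ and of codes for the countable ordinals $s$ and $\beta$. So
it is equivalent to the well-foundedness of a tree that is recursive in these reals. Let
$\rho(n,s)$ say that there are an ordinal $\beta$, codes for $s$ and $\beta$, and a rank function
on this tree. Let $\sigma$ be a tautology, and put
\[
\alpha=\om^3\cdot(\gamma+\om)+\om .
\]
Then $(\sigma,\rho,\alpha)$ is a test. Suppose that $\lambda$ is good for $n$. Then $n$ is a code
for a $\gamma$-small $\om$-premouse $N$. Moreover, every putative normal iteration of $N$ of length
less than $\lambda$ has finitely many drops, and its models are well-founded of height less than
$\lambda$.

\begin{lemma}\label{compare}
Let $m,n$ be codes for $M,N$. Suppose that there is an increasing continuous sequence of
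ordinals, indexed by the limit ordinals $\le\alpha$, all good for both $m$ and $n$. Then one of
$M,N$ is an initial segment of the other.
\end{lemma}

\begin{proof}
List the good ordinals as $\mu_\zeta$, for $1\le\zeta\le\om^2\cdot(\gamma+\om)+1$, and put
$\mu=\mu_{\om^2\cdot(\gamma+\om)}$. Let $M_\xi,N_\xi$ be the models at stage $\xi$ of the padded
comparison of $M$ and $N$, and let $\nu_\xi$ be the index of their least disagreement. There is a
good ordinal above $\mu$. So the comparison can be run through stage $\mu$, with finitely many
drops, unless it terminates earlier. It suffices to show that it does terminate. Suppose not.

Let $\lambda\le\mu$ be one of the good ordinals. The models at stages below $\lambda$ have height
less than $\lambda$, so $\sup_{\xi<\lambda}\nu_\xi=\lambda$. Each side moves cofinally often below
$\lambda$, since otherwise the height of its last model would bound these indices. Thus on each
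side the critical points used before stage $\lambda$ are cofinal in $\lambda$, and the later ones
are at least $\lambda$.

Let $P$ be the common part of $M_\mu$ and $N_\mu$ below $\mu$, and let $S$ be its set of
measurables. By $\gamma$-smallness, $S$ has order type at most $\gamma$. Consider the disjoint
intervals
\[
[\,\mu_{\om^2\cdot\iota+1},\ \mu_{\om^2\cdot\iota+\om+1})\qquad(\iota<\gamma+\om).
\]
Infinitely many of them miss $S$. So one of them misses $S$ and contains no stage at which either
side drops. This gives good ordinals
\[
\lambda_0<\lambda_1<\dots<\lambda_\om<\lambda_{\om+1},\qquad
\lambda_\om=\sup_{j<\om}\lambda_j,
\]
such that $I=[\lambda_0,\lambda_{\om+1})$ has these two properties.

For $\xi\in I$, the next move on the $M$-side comes at a stage in $I$. It uses a total measure
with critical point $\kappa\in I$. We claim that $\kappa$ is the least measurable $\kappa_\xi$ of
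$M_\xi$ that is $\ge\lambda_0$. Otherwise the measure on $\kappa_\xi$ has index below $\kappa$. But
$P$ agrees with $M_\xi$ below $\kappa$, and $\kappa$ is a cardinal of $P$. So
$\kappa_\xi\in S\cap I$, which is impossible.

The measurables below $\kappa_\xi$ lie below $\lambda_0$ and have order type less than
$\kappa_\xi$. Hence the ultrapower map fixes the set of them, and it sends $\kappa_\xi$ to the
least measurable $\ge\lambda_0$ of the new model. The same holds at limit stages. So, throughout
$I$, the $M$-side iterates a single normal measure and its images. The critical points of such an
iteration form a continuous sequence. They are cofinal in $\lambda_j$, so
$\kappa_{\lambda_j}=\lambda_j$ for $1\le j\le\om$. Therefore the measure of $M_{\lambda_\om}$ on
$\lambda_\om$ is
\[
\{X\in\mathcal P(\lambda_\om)\cap M_{\lambda_\om}:\lambda_j\in X\text{ for all large }j<\om\}.
\]
All of this holds for the $N$-side as well.

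There are no drops in $I$. So on each side the subsets of $\lambda_\om$, and the model below
$\lambda_\om^+$, do not change between stages $\lambda_\om$ and $\lambda_{\om+1}$. On both sides
$\lambda_\om^+$ is below $\lambda_{\om+1}$, and at stage $\lambda_{\om+1}$ the two models agree
below $\lambda_{\om+1}$. Hence $M_{\lambda_\om}$ and $N_{\lambda_\om}$ have the same
$\lambda_\om^+$ and agree below it. By the displayed formula they have the same measure on
$\lambda_\om$. The index of this measure is determined by the measure and by the model below
$\lambda_\om^+$, so it is also the same on both sides.

The next move of either side must use this measure. But when the first such move is made, the two
models have the same extender at that index. So this index is not a disagreement, a contradiction.
\end{proof}

\begin{proposition}\label{undet}
Suppose that every real has a sharp and that no inner model containing $a$ has $\gamma$ measurable
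cardinals. Then the sets $A_0,A_1$ given by the above test are incomparable
$(\alpha+\om)$-$\CA$ sets.
\end{proposition}

\begin{proof}
Their complexity is given by Lemma \ref{complexity}. Suppose that they are comparable. No inner
model containing $a$ has a strong cardinal. By Lemma \ref{complexity} and Theorem \ref{cor}(1),
some real $z\in K(a)$ codes a witness to their comparability.

Let $M$ be a level of $K(a)$ which is an $\om$-premouse, and let $m$ be a tight code for $M$. We
show that $m$ is dominant. First, $M$ is $\gamma$-small. Otherwise some initial segment of $M$
has $\gamma+1$ measurables, and iterating the last of them through the ordinals leaves an inner
model with $\gamma$ measurable cardinals.

Next let $s<\theta(m)=\om_1^m$. Since $M$ is iterable, the heights of the models in its iterations
of length at most $s+1$ are coded by a $\Sigma^1_1(m)$ set of well-orders. By boundedness,
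$R(m,s,\beta)$ holds for some $\beta<\om_1^m$. The admissible set $L_{\om_1^m}[m]$ contains codes
for $s$ and $\beta$ and the required rank function. This proves (D1).

Finally let $n$ be as in (D2), coding $N$. By Lemma \ref{compare}, one of $M,N$ is an initial
segment of the other. Since $m$ is tight, $N$ is an initial segment of $M$. Hence $|n|\le|m|$.

By Remark \ref{parity} there are now dominant reals $m\ge_T z$ with $|m|$ of both parities. This
contradicts Corollary \ref{use}.
\end{proof}

\begin{theorem}\label{diff}
For every limit ordinal $\delta\le\om_1$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Det(\D_\delta)$.
\item[(2)] $\WDet(\D_\delta)$.
\item[(3)] Any two sets in $\D_\delta$ are comparable.
\item[(4)] For every $\gamma<\om^\delta$, each real belongs to an inner model with $\gamma$
measurable cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $A,B$ be $\gamma$-$\CA$, with depth functions $d_A,d_B$. Consider a play
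of $W(A,B)$ producing words $x$ and $y$. Its depth is defined to be the natural sum of $d_A(x)$
and $d_B(y)$ if $y$ is infinite, and $1$ otherwise. Player 1 wins iff this depth is odd. The plays
of depth greater than $\eta$ form a co-analytic set, since co-analytic sets are closed under
countable unions and intersections. As $\om^\delta$ is closed under natural sums, $W(A,B)$ is a
Gale-Stewart game with winning set in $\D_\delta$.

$(2)\Rightarrow(3)$ was noted in Section 2.

$(3)\Rightarrow(4)$. By Theorem \ref{har}, every real has a sharp. Let $1\le\gamma<\om^\delta$ and
let $a$ be a real. Enlarging $a$, we may assume that $\gamma$ is recursive in $a$. Since $\delta$ is
a limit, $\om^3\cdot(\gamma+\om)+\om\cdot2<\om^\delta$. So Proposition \ref{undet} gives the
required inner model.

$(4)\Rightarrow(1)$. Let $a$ code both $\gamma<\om^\delta$ and a $\gamma$-$\CA$ game. By Theorem
\ref{mar}, this game is determined in an inner model containing $a$. Being a winning strategy is a
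$\Pi^1_2(a)$ property, so the strategy is winning in $V$ by Shoenfield's theorem.
\end{proof}

We now return to tree automata. For each $n\ge1$, Finkel and Simonnet \cite{FS} give a language
$\mathcal L_n$ which is accepted by a Muller tree automaton and is complete for
$D_{\om^n}(\mathbf{\Sigma}^1_1)$. In our notation this class is $\om^n$-$\CA$.

\begin{corollary}\label{trees}
\begin{enumerate}
\item[(1)] Wadge determinacy for the class of continuous preimages of the languages
$\mathcal L_n$ is equivalent to Gale-Stewart determinacy for this class. Both hold iff, for every
$n$, each real belongs to an inner model with $\om^n$ measurable cardinals.
\item[(2)] Suppose that every real has a sharp and that there is no inner model with a measurable
cardinal. Then there are two preimages of $\mathcal L_5$ under computable maps whose Wadge game is
not determined.
\end{enumerate}
\end{corollary}

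\begin{proof}
Item (1) is the case $\delta=\om$ of Theorem \ref{diff}. For (2), apply Proposition \ref{undet} with
$a$ recursive and $\gamma=1$. Then $\alpha+\om=\om^4+\om\cdot2<\om^5$. The sets
$\{x:d_i(x)>\eta\}$ are uniformly $\Pi^1_1$, so the reductions of $A_0$ and $A_1$ to
$\mathcal L_5$ constructed in \cite{FS} are computable.
\end{proof}

\section{$\Dtwo$ Wadge games}

Consider the following hypothesis on a real $a$.
\begin{quote}
$(\mathrm N_a)$\quad No countable ordinal is a Woodin cardinal in an inner model of ZFC containing
$a$.
\end{quote}

We recall a notion from \cite{Steel95}. A model is \emph{$\beta$-well-founded} if it is
well-founded or its well-founded part contains $\beta$. A $1$-small $\om$-premouse $N$ is
\emph{$\Pi^1_2$-iterable} if the following holds for every countable putative normal iteration
tree $\mathcal T$ on $N$ and every countable $\beta$: either $\mathcal T$ has a well-founded last
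model, or $\mathcal T$ has a maximal branch whose model is $\beta$-well-founded. The set
$\mathcal I$ of codes for such premice is $\Pi^1_2(a)$. It contains the codes of all iterable
$1$-small $\om$-premice.

The next lemma is the standard comparison argument of \cite{Steel95,CMIP}, in the form that we
need.

\begin{lemma}\label{pi12}
Assume $(\mathrm N_a)$ and that every real has a sharp. If $m,n\in\mathcal I$ are codes for $M,N$,
then one of $M,N$ is an initial segment of the other.
\end{lemma}

\begin{proof}
We compare $M$ and $N$ inside $L[m,n]$. The ordinal $\om_1^{L[m,n]}$ is countable in $V$, and so is
every tree that we meet. Let $\mathcal T$ be one of the two trees at a limit stage, with common part
$M(\mathcal T)$ of height $\delta$. By $(\mathrm N_a)$, $\delta$ is not Woodin in
$L(M(\mathcal T))$. So, by $1$-smallness, the following holds for all large countable $\beta$: every
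cofinal branch with a $\beta$-well-founded model has a $Q$-structure, which is an initial segment
of $J_\beta(M(\mathcal T))$. By the branch uniqueness theorem \cite[Section 6]{Outline}, there is at
most one such branch.

By induction, the branches chosen at earlier limit stages were the unique such branches. So for
large $\beta$ the maximal branch given by $\Pi^1_2$-iterability is cofinal in $\mathcal T$. It does
not depend on $\beta$, hence its model is well-founded. It is the unique solution of a $\Sigma^1_1$
condition in a code for $(\mathcal T,\beta)$. So it belongs to $L[m,n]$, by absoluteness and the
homogeneity of the collapse. The same uniqueness shows that the models at successor stages are
well-founded. Thus the comparison can be run through stage $\om_1^{L[m,n]}$ inside $L[m,n]$, and so
it terminates.
\end{proof}

\begin{proposition}\label{undet2}
Assume $(\mathrm N_a)$, and that each real belongs to an inner model with two measurable cardinals.
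Then there are two incomparable $\Delta^1_2(a)$ sets.
\end{proposition}

\begin{proof}
The second hypothesis implies that every real has a sharp. By the Shoenfield-L\'evy theorem, there
is a $\Sigma_1$ formula $\psi$ such that $n\notin\mathcal I$ iff $L_t[n]\models\psi(n)$ for some
countable $t$. Say that an ordinal $t$ \emph{settles} a pair of reals $(n,p)$ if one of the following
holds:
\begin{itemize}
\item $L_t[n]\models\psi(n)$ or $L_t[p]\models\psi(p)$;
\item $n$ and $p$ are codes for premice in $L_t[n\oplus p]$, one of which is an initial segment of
the other.
\end{itemize}
By Lemma \ref{pi12}, every pair is settled by all large countable ordinals.

We define a test. Put $\alpha=\om$. Let $\sigma(x)$ say that some ordinal settles all pairs of reals
recursive in $x$. Let $\rho(n,s)$ say that $n$ is a code for an $\om$-premouse and that
$L_s[n]\not\models\psi(n)$. Both formulas are $\Sigma_1$, and (T2) is clear. For (T1), note that only
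countably many pairs are recursive in $x$. The ordinal $\theta(x)$ is thus the least $x$-admissible
ordinal above the least ordinal that settles them all. If $y\le_T x$, then $\theta(x)$ is
$y$-admissible and the same ordinal settles the pairs recursive in $y$. So $\theta(y)\le\theta(x)$.

Every tight code $m\in\mathcal I$ is dominant. Indeed (D1) holds because $\psi(m)$ fails in every
$L_s[m]$. For (D2), let $n\le_T m$, and let $\lambda>\tau(m)$ be good for $n$. Some $t<\tau(m)$
settles $(n,m)$. Since $\lambda$ is good for $n$, we have $L_t[n]\not\models\psi(n)$. Also
$L_t[m]\not\models\psi(m)$. So one of the two premice is an initial segment of the other, and
tightness gives $|n|\le|m|$.

Let $A_0,A_1$ be the $\Delta^1_2(a)$ sets given by this test, and suppose that they are comparable.
Let $W$ be an inner model with measurable cardinals $\mu<\Omega$ which contains $a$ and a code for a
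witness. The set $Q$ of such codes is $\Pi^1_2(a)$. By Shoenfield's theorem it is non-empty in $W$.

In $W$, the model $K^c(a)$ has no Woodin cardinal. For if $\delta<\Omega$ were one, it would be
Woodin in $L(K^c(a)|\delta)$. The sharp of $K^c(a)|\delta$ exists in $W$. Iterating a countable
elementary submodel of this sharp would give an inner model contradicting $(\mathrm N_a)$. By Theorem
\ref{cor}(2), applied in $W$, some real $z$ of $K(a)^W$ belongs to $Q^W$. By Shoenfield's theorem,
$z\in Q$.

The levels of $K(a)^W$ that are $\om$-premice are iterable in $W$, and they are $1$-small by
$(\mathrm N_a)$. So their codes in $W$ belong to $\mathcal I^W$, and hence to $\mathcal I$. By Remark
\ref{parity}, there are tight codes $m\in\mathcal I$ with $m\ge_T z$ and $|m|$ of both parities. These
reals are dominant, which contradicts Corollary \ref{use}.
\end{proof}

\begin{theorem}\label{delta}
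The following are equivalent.
\begin{enumerate}
\item[(1)] $\Det(\Dtwo)$.
\item[(2)] $\WDet(\Dtwo)$.
\item[(3)] Any two $\Dtwo$ sets are comparable.
\item[(4)] For every real $a$, some countable ordinal is a Woodin cardinal in an inner model
containing $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Wadge game between $\Dtwo$ sets is a Gale-Stewart game with a $\Dtwo$ winning set. So
$(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). By Theorem \ref{diff}, each real belongs to an inner
model with two measurable cardinals. By Proposition \ref{undet2}, $(\mathrm N_a)$ then fails for every
$a$, which is (4). Finally, $(4)\Rightarrow(1)$ is Theorem \ref{woo}.
\end{proof}

\begin{remark}
Proposition \ref{key} excludes reductions in both directions and to both complements. So the sets in
Propositions \ref{undet} and \ref{undet2} are incomparable in a strong sense: neither reduces to the
other or to its complement.
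\end{remark}

\section{Concluding remarks}

Wadge determinacy has the full strength of Gale-Stewart determinacy for the difference hierarchy of
co-analytic sets and for $\Dtwo$. In particular, the Wadge classes of some regular tree languages
already require inner models with infinitely many measurable cardinals.

Our bounds inside the difference hierarchy are not optimal. We obtain an inner model with one
measurable cardinal at level $\om^4+\om\cdot2$, whereas Gale-Stewart determinacy gives $0^\dagger$ at
level $\om^2+1$; see \cite{LeSueur}. We have also not treated the classes between the difference
hierarchy and $\Dtwo$, such as the class of all continuous preimages of regular tree languages.
Proposition \ref{key} applies to them, but it must be combined with a bound on the length of
comparisons that fits the class.

Finally, our sets check that a real is a code for a premouse, which a finite automaton cannot do.
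Finkel's question, whether ZFC proves the determinacy of Wadge games between the regular tree
languages themselves, remains open.

\end{document}
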